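\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SSS}{{\sf S}}
\newcommand{\lam}{\lambda}

\begin{document}

\title[Restriction of odd degree characters]{A short proof of the restriction theorem for odd degree characters of $GL_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giannelli, Kleshchev, Navarro and Tiep showed that, for odd $q$, an odd-degree irreducible character of $GL_n(q)$ has exactly one odd-degree constituent on the stabilizer of a line, and that for odd $n$ this defines a bijection. We prove their theorem from the hook formula, basic facts on cores and Schur functions, and the Bruhat decomposition. The main step is that a residue class modulo $2^k$ is the union of just two classes modulo $2^{k+1}$. We use neither the classification of the characters of $GL_n(q)$ nor any case of the McKay conjecture. The analogous theorem of Ayyer, Prasad and Spallone for symmetric groups is reproved along the way, and the theorem for $SL_n(q)$ follows.
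\end{abstract}

\maketitle

\section{Introduction}
Let $\Irr_{p'}(G)$ be the set of irreducible complex characters of a finite group $G$ whose degree is prime to $p$. If a subgroup $H$ contains a Sylow $p$-normalizer of $G$, then McKay's equality, proved for $p=2$ in \cite{MS}, gives $|\Irr_{p'}(G)|=|\Irr_{p'}(H)|$. In a few remarkable cases a bijection can be read off from the restrictions $\chi_H$. The following terminology for this comes from \cite{GKNT}.

\begin{defi}
A subgroup $H$ is {\em $p$-restriction good} in $G$ if, for each $\chi\in\Irr_{p'}(G)$, the character $\chi_H$ has exactly one irreducible constituent $\chi^*$ of $p'$-degree, and $[\chi_H,\chi^*]=1$. It is {\em $p$-restriction canonical} if, moreover, $*:\Irr_{p'}(G)\to\Irr_{p'}(H)$ is bijective.
\end{defi}

Ayyer, Prasad and Spallone settled the case of the symmetric groups.

\begin{thm}[\cite{APS}]\label{sn}
For $n\geq 2$, the subgroup $\SSS_{n-1}$ is $2$-restriction good in $\SSS_n$, and it is $2$-restriction canonical when $n$ is odd.
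\end{thm}

Our purpose is to give short proofs of the next two results, which are Theorems A and B of Giannelli, Kleshchev, Navarro and Tiep \cite{GKNT}. (The other correspondences constructed in \cite{GKNT} are not treated here.)

\begin{thmA}
Suppose that $q$ is odd and $n\geq 2$. The stabilizer $P$ in $GL_n(q)$ of a line or a hyperplane of $\FF_q^n$ is $2$-restriction good in $GL_n(q)$, and it is $2$-restriction canonical when $n$ is odd.
\end{thmA}

\begin{thmB}
If $q$ and $n\geq 3$ are both odd and $P$ is as in Theorem A, then $P\cap SL_n(q)$ is $2$-restriction canonical in $SL_n(q)$.
\end{thmB}

The proof of Theorem A in \cite{GKNT} starts from the classification of $\Irr(GL_n(q))$ and the degree formulas. It transfers Theorem \ref{sn} to unipotent characters by the Howlett--Lehrer comparison theorem, and reaches the other characters through Lusztig series, the Mackey formula for Harish-Chandra induction and the parity of binomial coefficients. Bijectivity comes from Olsson's theorem \cite{O} on the McKay numbers of $GL_n(q)$. Theorem \ref{sn} in turn is proved in \cite{APS} by an induction based on a four-case analysis of how a removed node meets a rim hook.

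The argument below does not assume Theorem \ref{sn}. When removing a node preserves oddness of the degree, the hook formula prescribes a signed count of the nodes congruent to it modulo each power of $2$. This count is additive, so it cannot take the same non-zero value on a residue class and on both of its halves (Lemma \ref{split}). That one observation yields both the uniqueness of $\chi^*$ and the injectivity of $*$, and it applies to multipartitions as easily as to partitions. The passage to $GL_n(q)$ then needs only Pieri's rule. We also recover the explicit formula for $\chi^*$ given in \cite{GKNT}; see Remark \ref{labels}.

The combinatorial statement that we prove, Theorem \ref{comb}, is not itself new in substance. For partitions it is in \cite{APS}, and for extensions to longer hooks and to wreath products see \cite{INOT,APS2,GM}. What appears to be new is its proof by Lemma \ref{split}, together with the direct deduction of Theorem A. Cores of hook shape, and the use of parity for the existence of $\chi^*$, already occur in \cite{APS}. We keep three elementary steps of \cite{GKNT}: the reduction to characters trivial on the unipotent radical, the proof of surjectivity by inducing characters, and the use of the center in Theorem B. Other classical ingredients are credited where they appear.

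\section{Residue classes and odd multipartitions}
Fix a finite set $I$ of {\em colors}. A {\em multipartition} of $n$ is a family $\lam=(\lam^\theta)_{\theta\in I}$ of partitions of total size $|\lam|=n$. The node in row $i$ and column $j$ of $\lam^\theta$ has {\em position} $(\theta,j-i)\in I\times\Z$. We put $(\theta,c)+k:=(\theta,c+k)$, and call a set of positions $x+e\Z$ an {\em $e$-class}. The removable and addable nodes of $\lam$ have pairwise different positions, so we name them by their positions, and write $\lam-x$ or $\lam+x$ for the result of removing or adding $x$. For a set $C$ of positions, let
$$d_\lam(C):=\#\{\mbox{removable nodes of }\lam\mbox{ in }C\}-\#\{\mbox{addable nodes of }\lam\mbox{ in }C\}.$$
Since every partition has one more addable than removable node, $d_\lam(x+\Z)=-1$ for all $x$. We write $[n]_2$ for the largest power of $2$ dividing $n$, and we count $1$ as a power of $2$.

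Let $f^\lam$ be the number of ways to build $\lam$ by adding one node at a time. By the hook formula \cite[\S2.3]{JK},
\begin{equation}\label{hook}
 f^\lam=\frac{n!}{\prod_\theta|\lam^\theta|!}\prod_\theta f^{\lam^\theta}=\frac{n!}{\prod h},
\end{equation}
where $h$ runs over the hook lengths of all the components. Call $\lam$ {\em odd} if $f^\lam$ is odd, and call a removable node $x$ of $\lam$ {\em odd} if $\lam-x$ is odd. For $n\geq1$ we have $f^\lam=\sum_x f^{\lam-x}$, so
\begin{equation}\label{parity}
 f^\lam\equiv\#\{\mbox{odd nodes of }\lam\}\pmod 2.
\end{equation}

\begin{thm}\label{comb}
Let $\lam$ be an odd multipartition of $n$.
\begin{enumerate}[\rm(i)]
\item If $n\geq1$, then $\lam$ has exactly one odd node.
\item If $n$ is even, then $\lam$ has at most one addable node $x$ of each color for which $\lam+x$ is odd.
\end{enumerate}
\end{thm}

We recall the usual description of hooks \cite[\S2.7]{JK}, applied to each component. The positions $(\theta,\lam^\theta_i-i)$, for $\theta\in I$ and $i\geq1$, are the {\em beads} of $\lam$, and the other positions are {\em gaps}. Hooks of length $h$ correspond to pairs consisting of a bead $y$ and a gap $y-h$, and removing the rim of the hook moves the bead into the gap. In particular, if $b$ is the indicator function of the set of beads, then
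\begin{equation}\label{beads}
 d_\lam(\{x\})=b(x)-b(x-1).
\end{equation}
Let $w_e(\lam)$ be the number of hooks of length divisible by $e$. Removing rim hooks of length divisible by $e$ for as long as possible, in any order, leads to the {\em $e$-core} of $\lam$, which has size $n-e\,w_e(\lam)$.

The next lemma is standard. Part (i) goes back to Macdonald \cite{M1}, and for partitions (ii) and (iii) are familiar from block theory; see for instance \cite{F}.

\begin{lem}\label{weight}
Let $\lam$ be a multipartition of $n$.
\begin{enumerate}[\rm(i)]
\item $\lam$ is odd if and only if $w_e(\lam)=\lfloor n/e\rfloor$ for every power $e$ of $2$.
\item If $\kappa$ is the $e$-core of $\lam$, then $d_\kappa(C)=d_\lam(C)$ for every $e$-class $C$.
\item If $\mu=\lam-x$, $e\geq2$ and $C=x+e\Z$, then
$$w_e(\lam)-w_e(\mu)=1-d_\lam(C)=-1-d_\mu(C).$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{hook}, the exponent of $2$ in $f^\lam$ is $\sum_{e=2,4,8,\ldots}(\lfloor n/e\rfloor-w_e(\lam))$. Each term is non-negative because $e\,w_e(\lam)\leq n$. For $e=1$ equality always holds.

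(ii) When a bead moves within its $e$-class, the change in $b$ has sum zero over every $e$-class. Now use \eqref{beads}.

(iii) We obtain $\mu$ by moving a bead from $x$ to $x-1$, so only hooks with an end at $x$ or $x-1$ are affected. Among those of length $ke$, where $k\geq1$, there are $1-b(x-ke)+b(x-1+ke)$ in $\lam$ and $1-b(x-1-ke)+b(x+ke)$ in $\mu$. Subtracting and summing over $k$ gives
$$w_e(\lam)-w_e(\mu)=-\sum_{k\neq0}\bigl(b(x+ke)-b(x+ke-1)\bigr)=1-d_\lam(C).$$
The move turns $x$ from removable to addable, and otherwise changes \eqref{beads} only at $x\pm1\notin C$. Hence $d_\mu(C)=d_\lam(C)-2$.
\end{proof}

Here is the key observation.

\begin{lem}\label{split}
Let $a$ be a power of $2$ and let $\epsilon\neq0$. Each $a$-class contains at most one position $x$ such that $d_\lam(x+e\Z)=\epsilon$ for all $e\in\{a,2a,4a,\ldots\}$.
\end{lem}

\begin{proof}
Suppose that $x$ and $y=x+k$ are two such positions, with $k\neq0$ divisible by $a$, and take $e=[k]_2$. Then $x+e\Z$ is the disjoint union of $x+2e\Z$ and $y+2e\Z$. Applying $d_\lam$ gives $\epsilon=2\epsilon$, a contradiction.
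\end{proof}

\begin{proof}[Proof of Theorem \ref{comb}]
(i) Put $a=[n]_2$, and let $x$ be an odd node of $\lam$. If $e\geq 2a$ is a power of $2$, then $\lfloor n/e\rfloor=\lfloor(n-1)/e\rfloor$, so $d_\lam(x+e\Z)=1$ by Lemma \ref{weight}(i),(iii). By Lemma \ref{split}, different odd nodes lie in different $2a$-classes. By Lemma \ref{weight}(ii), each of these classes contains a removable node of the $2a$-core $\kappa$ of $\lam$.

Lemma \ref{weight}(i) shows that $|\kappa|=a$ and that the $a$-core of $\lam$, which is also that of $\kappa$, is empty. So $\kappa$ consists of a single hook, and has at most two removable nodes. Thus $\lam$ has at most two odd nodes, and their number is odd by \eqref{parity}.

(ii) Suppose that $\lam+x$ is odd. If $e\geq2$ is a power of $2$, then $\lfloor(n+1)/e\rfloor=\lfloor n/e\rfloor$, so $d_\lam(x+e\Z)=-1$ by Lemma \ref{weight}(i),(iii). This equation also holds for $e=1$. Apply Lemma \ref{split} with $a=1$.
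\end{proof}

\section{Restriction to the stabilizer of a line}
From here on $q$ is odd, $G_n:=GL_n(q)$ with $G_0:=1$, and the set of colors is $I:=\Irr(G_1)$. For characters $\alpha_i$ of $G_{k_i}$, we denote by $\alpha_1\circ\cdots\circ\alpha_m$ the character of $G_{k_1+\cdots+k_m}$ obtained by inflating $\alpha_1\otimes\cdots\otimes\alpha_m$ to the block upper triangular subgroup and then inducing. This product is associative.

All that we need about the characters of $G_n$ is the following classical statement. It goes back to Steinberg \cite{St} and is a small part of Green's theory \cite[Chapter IV]{M2}. We include its proof, which is Steinberg's count of double cosets.

\begin{pro}\label{pieri}
There are pairwise distinct characters $\chi^\lam\in\Irr(G_{|\lam|})$, one for each multipartition $\lam$, such that
\begin{equation}\label{rule}
 \theta\circ\chi^\mu=\sum_x\chi^{\mu+x}
\end{equation}
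for all $\theta\in I$ and all $\mu$, where $x$ runs over the addable nodes of $\mu$ of color $\theta$.
\end{pro}

\begin{proof}
Let $\Lambda$ be the tensor product of copies of the ring of symmetric functions over $\Z$, one for each color, with the usual inner product. We use the following facts from \cite[Chapter I, \S\S2--6]{M2}. The products $s_\lam=\prod_\theta s_{\lam^\theta}(\theta)$ of Schur functions form an orthonormal basis of $\Lambda$, and satisfy Pieri's rule $h_1(\theta)s_\mu=\sum_x s_{\mu+x}$. Also, $\Lambda$ is spanned by the products of complete symmetric functions. For two such products $u=\prod_i h_{k_i}(\theta_i)$ and $v=\prod_j h_{l_j}(\eta_j)$ of degree $n$, the inner product $\langle u,v\rangle$ counts the non-negative integer matrices $(a_{ij})$ with row sums $k_i$ and column sums $l_j$ in which $a_{ij}=0$ whenever $\theta_i\neq\eta_j$.

Put $\Phi(u):=\alpha_1\circ\alpha_2\circ\cdots$, where $\alpha_i$ is the linear character $g\mapsto\theta_i(\det g)$ of $G_{k_i}$. Then $\Phi(u)$ and $\Phi(v)$ are induced from linear characters of the stabilizers of flags of types $(k_i)$ and $(l_j)$. By the Bruhat decomposition, the $G_n$-orbits on pairs of such flags $(V_i),(W_j)$ correspond to the non-negative integer matrices with row sums $k_i$ and column sums $l_j$, the entries being the dimensions $a_{ij}$ of the spaces
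$$E_{ij}=(V_i\cap W_j)/(V_{i-1}\cap W_j+V_i\cap W_{j-1}).$$
The stabilizer of a pair maps onto $\prod_{i,j}GL(E_{ij})$, and the two linear characters restrict to it as $\prod\theta_i(\det g_{ij})$ and $\prod\eta_j(\det g_{ij})$. These agree exactly when $\theta_i=\eta_j$ for all $a_{ij}\neq0$. So Mackey's formula gives $[\Phi(u),\Phi(v)]=\langle u,v\rangle$.

Both forms are positive definite, so $\Phi$ extends to a well-defined isometry $\Lambda\to\bigoplus_n\Z\Irr(G_n)$, which is multiplicative by construction. Hence the $\chi^\lam:=\Phi(s_\lam)$ are orthonormal generalized characters satisfying \eqref{rule}. By iterating \eqref{rule}, $\chi^\lam$ has positive inner product with some character $\theta_1\circ\cdots\circ\theta_{|\lam|}$. Therefore $\chi^\lam$, and not its negative, is an irreducible character.
\end{proof}

Let $G=G_n$. The inverse-transpose automorphism interchanges stabilizers of lines and of hyperplanes, and preserves $SL_n(q)$. So we may take $P$ to be the stabilizer of the first coordinate line, $P=U\rtimes(G_1\times G_{n-1})$ with $U\cong\FF_q^{n-1}$. We view characters of $G_1\times G_{n-1}$ as characters of $P$. Theorem A is contained in the next result.

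\begin{thm}\label{main}
Let $n\geq1$.
\begin{enumerate}[\rm(i)]
\item $\Irr_{2'}(G)$ consists of the $\chi^\lam$ with $\lam$ an odd multipartition of $n$.
\item If $\lam$ is odd and its odd node $x$ has color $\theta$, then $(\chi^\lam)^*:=\theta\otimes\chi^{\lam-x}$ is the only odd-degree irreducible constituent of $(\chi^\lam)_P$, and it has multiplicity one.
\item If $n$ is odd, then $*:\Irr_{2'}(G)\to\Irr_{2'}(P)$ is bijective.
\end{enumerate}
\end{thm}

\begin{proof}
We argue by induction on $n$, noting that (i) is trivial for $n=0$. The matrix $\operatorname{diag}(-1,1,\ldots,1)\in P$ inverts the abelian group $U$ of odd order, so it pairs off the non-principal characters of $U$. By Clifford's theorem, an irreducible character of $P$ that is non-trivial on $U$ therefore has even degree. By induction,
$$\Irr_{2'}(P)=\{\theta\otimes\chi^\mu\mid\theta\in I,\ \mu\mbox{ an odd multipartition of }n-1\}.$$

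Let $\chi\in\Irr(G)$. Frobenius reciprocity gives $[\chi_P,\theta\otimes\chi^\mu]=[\chi,\theta\circ\chi^\mu]$. If $\chi$ is not of the form $\chi^\lam$, then by \eqref{rule} the restriction $\chi_P$ has no odd-degree constituent, and $\chi(1)$ is even. If $\chi=\chi^\lam$, then by \eqref{rule} the odd-degree constituents of $\chi_P$ correspond to the odd nodes of $\lam$, and each occurs once. So $\chi^\lam(1)\equiv f^\lam\pmod 2$ by \eqref{parity}. This proves (i), and (ii) follows from Theorem \ref{comb}(i).

Let $n$ be odd. Then $*$ is injective by Theorem \ref{comb}(ii), applied to the multipartitions $\mu$ of $n-1$. Moreover $|G:P|=1+q+\cdots+q^{n-1}$ is odd. So for $\psi\in\Irr_{2'}(P)$ the induced character $\psi^G$ has a constituent $\chi\in\Irr_{2'}(G)$, and then $\chi^*=\psi$.
\end{proof}

Theorem \ref{sn} follows in the same way from Theorem \ref{comb} with one color, the branching rule for $\SSS_n$, and $|\SSS_n:\SSS_{n-1}|=n$.

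\begin{rem}\label{labels}
Theorem \ref{main} also gives the explicit statements of \cite[Theorem 2.5]{GKNT}. Let $\lam$ be odd, with non-empty components $\lam_1,\ldots,\lam_m$ of sizes $k_i$ and colors $\theta_i$. The map $\Phi$ sends the Schur function $s_{\lam_i}(\theta_i)$ to Steinberg's unipotent character labeled by $\lam_i$, twisted by $\theta_i(\det)$. In the Dipper--James notation this is $S(s_i,\lam_i)$, where $s_i\in\FF_q^\times$ corresponds to $\theta_i$. Thus $\chi^\lam=S(s_1,\lam_1)\circ\cdots\circ S(s_m,\lam_m)$.

By \eqref{hook}, each $\lam_i$ is odd and so is $n!/\prod k_i!$. By Kummer's theorem, the $k_i$ then add in base $2$ without carries, and we may order them so that $[n]_2=[k_1]_2<\cdots<[k_m]_2$. If the odd node $x$ lies in $\lam_i$, then \eqref{hook} shows that $\lam_i-x$ is odd and that
$$n\,f^{\lam-x}f^{\lam_i}=k_i\,f^{\lam}f^{\lam_i-x}.$$
So $[k_i]_2=[n]_2$, that is, $i=1$. Writing $\lam_1^*$ for the unique odd partition obtained from $\lam_1$ by removing a node, we get
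$$(\chi^\lam)^*=S(s_1,(1))\otimes\bigl(S(s_1,\lam_1^*)\circ S(s_2,\lam_2)\circ\cdots\circ S(s_m,\lam_m)\bigr).$$
\end{rem}

\begin{proof}[Proof of Theorem B]
Put $H=SL_n(q)$, $Q=P\cap H$ and $Z=\mathbf{Z}(G)$. Let $(X,N)$ be either $(G,H)$ or $(P,Q)$. The determinant identifies $\Irr(X/N)$ with the group $I$, which thus acts on $\Irr_{2'}(X)$ by multiplication. The action on $\Irr_{2'}(P)$ is free, since $\eta\in I$ changes the first factor of $\theta\otimes\chi^\mu$ to $\eta\theta$. The bijection $*$ is $I$-equivariant by the uniqueness of $\chi^*$, so the action on $\Irr_{2'}(G)$ is free as well. Since
$$[\alpha_N,\beta_N]=\sum_{\eta\in I}[\alpha,\eta\beta]\qquad(\alpha,\beta\in\Irr(X)),$$
the members of $\Irr_{2'}(X)$ restrict irreducibly to $N$, and two of them have the same restriction exactly when they lie in the same orbit.

Conversely, suppose that $\alpha\in\Irr(X)$ lies over $\zeta\in\Irr_{2'}(N)$. As $Z$ is central, the irreducible constituents of $\alpha_{ZN}$ have degree $\zeta(1)$. By \cite[Corollary 11.29]{Is}, $\alpha(1)/\zeta(1)$ divides $|X:ZN|=\gcd(n,q-1)$, so $\alpha(1)$ is odd.

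Restriction therefore identifies the set of $I$-orbits on $\Irr_{2'}(X)$ with $\Irr_{2'}(N)$, and $\chi_H\mapsto(\chi^*)_Q$ is a bijection $\Irr_{2'}(H)\to\Irr_{2'}(Q)$. Finally, all irreducible constituents of $\chi_P-\chi^*$ have even degree, so by the previous paragraph the same holds for $\chi_Q-(\chi^*)_Q$.
\end{proof}

\end{document}
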